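\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathcal{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SP}{\textsc{Strip Packing}}
\newcommand{\MS}{\textsc{Min-Sum Strip Packing}}
\newcommand{\BL}{\textsc{BL}}
\parskip=\smallskipamount
\let\epsilon=\varepsilon

\begin{document}

\title{A $(1+\epsilon)$-Approximation for Min-Sum Strip Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \MS\ problem, weighted axis-parallel rectangles have to be packed into a strip so that the weighted sum of the heights of their top faces is as small as possible. In scheduling terms, this is the total weighted completion time of parallel jobs. Constant-factor approximations have been known since the 1990s, but approximation schemes were known only in special cases, such as a fixed number of processors or jobs of equal width. We give a $(1+\epsilon)$-approximation for the general problem with running time $f(\epsilon)$ times a fixed polynomial. Unless P${}={}$NP, the function~$f$ cannot be a polynomial in $1/\epsilon$. The scheme handles release dates, every fixed $\ell_p$-norm, rotations, non-contiguous allocations and any number of strips. For moldable jobs it is a polynomial-time approximation scheme.
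\end{abstract}

\section{Introduction}
The \SP\ problem asks for a packing of rectangles into a strip of given width that is as low as possible. It is also the basic model for scheduling parallel jobs: the width of a rectangle is the number of adjacent processors that a job needs, and its height is the running time.

A reduction from \textsc{Partition} rules out any approximation ratio below $3/2$, unless P${}={}$NP. The best published ratio is $5/3+\epsilon$, due to Harren, Jansen, Pr\"adel, and van Stee~\cite{HJPS}. For the much simpler Bottom-Left algorithm (\BL\ for short), Baker, Coffman, and Rivest~\cite{BCR} proved the ratio~$3$, and Hougardy and Zondervan~\cite{HZ} found an ordering of the rectangles that gives $13/6$.

The barrier at $3/2$ arises because a single misplaced rectangle can determine the height. This raises the question of how well one can pack when every rectangle contributes to the objective. In \MS, rectangle~$r$ has a weight~$a_r$, and the goal is to minimize $\sum_r a_rC_r$, where $C_r$ is the height of its top face. Next to the makespan, this is the standard objective in scheduling.

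Turek, Schwiegelshohn, Wolf, and Yu~\cite{TSWY} gave a constant-factor approximation for unit weights in 1994, and better constants followed~\cite{SMART,Sch,CPSSSW}. Polynomial-time approximation schemes (PTASs) were found for jobs that need one processor each~\cite{SW,Afrati} and for a fixed number of processors~\cite{FJP}. To our knowledge, no scheme was known for arbitrary widths. Table~\ref{tab} lists these results.

\begin{table}[ht]
\caption{Earlier guarantees for the total weighted completion time of parallel jobs. In the rows with a star, the processors of a job need not be adjacent. Theorems~\ref{thm:main} and~\ref{thm:ext} give the ratio $1+\epsilon$ in every row.}
\label{tab}
\centering
\begin{tabular}{p{8cm}p{4cm}}
\hline
\textbf{Setting} & \textbf{Earlier guarantee}\\
\hline
Unit weights & $32$~\cite{TSWY}, $8$~\cite{SMART}\\
Arbitrary weights & $8.53$~\cite{SMART}\\
Arbitrary weights$^\star$ & $7.11$~\cite{Sch}\\
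Moldable jobs, release dates$^\star$ & $12+\epsilon$~\cite{CPSSSW}\\
Several strips$^\star$ & constant~\cite{INS}\\
Fixed number of processors$^\star$ & PTAS~\cite{FJP}\\
Equal widths & PTAS~\cite{SW,Afrati}\\
\hline
\end{tabular}
\end{table}

Our main result settles the approximability of the problem. We prove it with release heights and for the more general objective $\sum_r a_rC_r^p$, where $p$ is any positive integer.

\begin{theorem}\label{thm:main}
\MS\ with release heights and objective $\sum_r a_rC_r^p$ has a deterministic $(1+\epsilon)$-approximation with running time $f(\epsilon,p)\cdot|\mathcal I|^{O(1)}$. Here $f$ is a computable function and $|\mathcal I|$ is the encoding length of the instance.
\end{theorem}

The strip is not widened, and all numbers may be given in binary. The method also covers the usual variants of the model.

\begin{theorem}\label{thm:ext}
Theorem~\ref{thm:main} remains true under any combination of the following changes.
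\begin{enumerate}
\item[(a)] Each job has a list of at most $c$ shapes from which one is chosen, and $f$ also depends on~$c$. This includes rotations by $90$ degrees. For lists of arbitrary length (moldable jobs) there is a PTAS.
\item[(b)] The processors of a job need not be adjacent.
\item[(c)] There are $S$ identical strips, where $S$ is part of the input.
\end{enumerate}
\end{theorem}

The algorithm starts from a constant-factor approximation built with \BL. This packing is enough to split the instance into independent parts, each of which lives in a bounded range of heights. In each part we can afford to postpone a small fraction of the weight, and this removes the difficulty of filling the width exactly.

These results do not improve any bound for the height objective. In particular, we do not decide the question of Hougardy and Zondervan~\cite{HZ} whether \BL\ can beat the ratio~$5/3$.

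\subparagraph*{Related Work.}
Our starting packing follows the doubling framework of Hall, Schulz, Shmoys, and Wein~\cite{HSSW}; see also~\cite{CPSSSW}. Restarting a solution at randomly shifted geometric times is an idea that Sitters~\cite{Sitters} used for minimum latency problems. He combines the parts by dynamic programming, whereas we read the partition off the starting packing.

The closest geometric results concern the two-dimensional knapsack problem. When the knapsack may be enlarged slightly in one direction, near-optimal packings into constantly many containers exist~\cite{JS,Galvez}. We need containers that also keep each rectangle near its original height, and we must find them with a number of guesses that does not depend on the instance. Without enlargement, the knapsack problem needs time $n^{\Omega(1/\epsilon)}$ under the $k$-\textsc{Sum} conjecture~\cite{KKW}. Our treatment of short rectangles is that of Kenyon and R\'emila~\cite{KR}, and we round a vertex of an assignment program as in~\cite{LST}.

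\section{Preliminaries}
We scale the strip to width~$1$. An instance consists of a set $\R$ of $n$ rectangles. Rectangle $r$ has a rational width $w_r\in(0,1]$, a positive integer height $h_r$, a positive integer weight $a_r$, and an integer release height $\rho_r\ge0$. For $X\subseteq\R$, we write $a(X)$ for its total weight.

A packing gives each rectangle a lower left corner $(x_r,y_r)$. It is \emph{feasible} if the rectangles lie in the strip, have disjoint interiors, and satisfy $y_r\ge\rho_r$. The \emph{top} of $r$ is $C_r=y_r+h_r$. The \emph{cost} of the packing is $\sum_r a_rC_r^p$, and $\OPT$ is the minimum cost. A line \emph{meets} a rectangle if it passes through its interior.

\subsection{Two Classical Bounds}
Consider rectangles without release heights, of total area $F$ and maximum height $h_{\max}$. If \BL\ packs them in order of decreasing width, then the height is at most
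\begin{equation}\label{eq:bl}
2F+h_{\max}.
\end{equation}
This is the bound of Baker et al.~\cite{BCR}; see also~\cite[Section~2.3]{HZ}.

Now suppose that the strip has width $b$ and that all widths are at most $\beta b$. Then the Next-Fit-Decreasing-Height algorithm~\cite{CGJT} uses height at most
\begin{equation}\label{eq:nfdh}
\frac{F}{(1-\beta)b}+h_{\max}.
\end{equation}
Indeed, each shelf except the last is filled to width more than $(1-\beta)b$ with rectangles that are at least as high as the next shelf.

\subsection{Containers}
Let $\beta\le1/50$ be the reciprocal of a positive integer. A \emph{container} is a region $Q=[x_Q,x_Q+b_Q]\times[y_Q,t_Q]$ of height $H_Q=t_Q-y_Q$ and of one of three kinds. A set of rectangles \emph{fits} into $Q$ if each member satisfies $\rho_r\le y_Q$ and the following conditions hold.
\begin{center}
\begin{tabular}{lll}
\hline
\textbf{Kind} & \textbf{Each rectangle} & \textbf{Capacity}\\
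\hline
shelf & $h_r\le H_Q$ & $\sum w_r\le b_Q$\\
stack & $w_r\le b_Q$, \ $h_r\le\beta H_Q$ & $\sum h_r\le H_Q$\\
area & $w_r\le\beta b_Q$, \ $h_r\le\beta H_Q$ & $\sum w_rh_r\le b_QH_Q$\\
\hline
\end{tabular}
\end{center}
A \emph{container packing} consists of interior-disjoint containers in the strip and of disjoint sets of rectangles that fit into them.

\begin{lemma}\label{lem:realize}
A container packing yields a feasible packing in which each rectangle of a container $Q$ has top at most $(1+3\beta)t_Q$. This remains true if each stack or area container exceeds its capacity by one rectangle that satisfies the other conditions.
\end{lemma}
\begin{proof}
Multiply the $y$-coordinates of all containers by $1+3\beta$. In a shelf container, place the rectangles side by side. In a stack container, place them on top of each other, which takes height at most $(1+\beta)H_Q$. In an area container, the total area is at most $(1+\beta^2)b_QH_Q$. By~\eqref{eq:nfdh}, these rectangles need height at most $\bigl(\frac{1+\beta^2}{1-\beta}+\beta\bigr)H_Q\le(1+3\beta)H_Q$.
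\end{proof}

\section{The Approximation Scheme}
Section~\ref{sec:alg} describes the algorithm in terms of a subroutine for a bounded range of heights. Section~\ref{sec:setup} shows that splitting the instance into such ranges costs little. Section~\ref{sec:structure} proves that constantly many containers suffice within a range, and Section~\ref{sec:lp} finds them. We complete the proof of Theorem~\ref{thm:main} in Section~\ref{sec:proof}, and we prove Theorem~\ref{thm:ext} in Section~\ref{sec:remarks}.

\subsection{The Algorithm}\label{sec:alg}
We first compute a \emph{reference packing}. For $k=0,1,2,\dots$, let $E_k$ be the set of rectangles with $\rho_r+h_r\le2^k$, sorted by decreasing $a_r/(w_rh_r)$. Let $X_k$ be the shortest prefix of $E_k$ with area at least $2^k$, or all of $E_k$ if there is no such prefix. The area of $X_k$ is at most $2\cdot2^k$. By~\eqref{eq:bl}, \BL\ packs those rectangles of $X_k$ that are not yet placed between the heights $5\cdot2^k$ and $10\cdot2^k$.

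These ranges have disjoint interiors and respect the release heights. After polynomially many rounds, every rectangle is placed. Let $D_r$ denote the top of $r$ in the reference packing.

\begin{lemma}\label{lem:ref}
It holds that $\sum_r a_rD_r^p\le20^p\,\OPT$.
\end{lemma}
\begin{proof}
Let $C_r$ be the tops in an optimal packing. For $t\ge1$, choose $k$ with $t\le2^k<2t$. The rectangles with $C_r\le t$ belong to $E_k$ and have area at most $2^k$. As the greedy order is optimal for the fractional knapsack problem, their weight is at most $a(X_k)$. Every rectangle of $X_k$ has $D_r\le20t$. Hence
\[
a(\{r:D_r>20t\})\le a(\{r:C_r>t\}),
\]
and for $0\le t<1$ this is trivial. Multiplying by $pt^{p-1}$ and integrating over $t\ge0$ proves the lemma.
\end{proof}

The subroutine receives a set of rectangles with rational heights and release heights, and it may \emph{reject} some of them. A \emph{partial packing} is a feasible packing of the remaining rectangles. Its \emph{value} is
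\[
\sum_{r\text{ packed}}a_rC_r^p+3^p\sum_{r\text{ rejected}}a_r.
\]

\begin{theorem}\label{thm:bounded}
Let $\lambda>0$. Consider an instance of total weight $A$, and let $v$ be the minimum value of a partial packing of height at most $3/2$. A partial packing of height at most $2$ and value at most $v+\lambda A$ can be computed in time $g(\lambda,p)\cdot|\mathcal I|^{O(1)}$ for a computable function~$g$.
\end{theorem}

Choose integers $q\ge1$ and $L\ge3$ and a number $\lambda$ such that
\begin{equation}\label{eq:param}
(1+60\cdot2^{-q})^p\le1+\frac\epsilon3,\qquad
\frac{(q+2)\,63^p}{L}\le\frac\epsilon3,\qquad
\lambda=\frac{\epsilon}{3\,(20\cdot2^L)^p}.
\end{equation}
For an \emph{offset} $s\in\{0,\dots,L-1\}$, define the \emph{thresholds} $T_k=2^{s+kL}$ for $k\in\mathbb Z$, and let
\[
\R_k=\{r\in\R: T_{k-1}<D_r\le T_k\}.
\]
The instance $\mathcal I_k$ consists of the rectangles in $\R_k$. Their release heights are raised to at least $3T_{k-1}$, and then all heights and release heights are divided by $T_k$. Algorithm~\ref{alg} solves these instances independently.

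\begin{algorithm}[ht]
\caption{Approximation scheme for \MS}\label{alg}
\begin{algorithmic}[1]
\State Compute the reference packing.
\For{$s=0,\dots,L-1$}
\For{each $k$ with $\R_k\ne\varnothing$}
\State Apply Theorem~\ref{thm:bounded} to $\mathcal I_k$ and multiply all heights by $T_k$.
\State Put each rejected rectangle $2T_k$ above its reference position.
\EndFor
\EndFor
\State \Return the cheapest of the $L$ packings.
\end{algorithmic}
\end{algorithm}

The packed rectangles of $\R_k$ lie between the heights $3T_{k-1}$ and $2T_k$. The rejected ones lie between $2T_k$ and $3T_k$, and they do not overlap because they are translated together. Thus each of the $L$ packings is feasible. Moreover, the cost of $\R_k$ is at most $T_k^p$ times the value of its partial packing.

\subsection{Setup of Analysis}\label{sec:setup}
The tops of a rectangle in the optimal and in the reference packing can differ by an arbitrarily large factor. The next lemma shows that the partition into the sets $\R_k$ is nevertheless almost free. Let $v_k$ be the minimum value of a partial packing of $\mathcal I_k$ of height at most $3/2$.

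\begin{lemma}\label{lem:split}
For some offset $s$, we have $\sum_kT_k^pv_k\le(1+\frac23\epsilon)\OPT$.
\end{lemma}
\begin{proof}
Fix an optimal packing with tops $C_r$. For each $k$, keep the rectangles of $\R_k$ with $C_r\le T_k$ and move them up by $3T_{k-1}$. Reject the other rectangles of $\R_k$. Since $3T_{k-1}\le T_k/2$, dividing by $T_k$ gives a partial packing of $\mathcal I_k$ of height at most $3/2$. Therefore $\sum_kT_k^pv_k\le\sum_ra_r\hat C_r^p$, where for $r\in\R_k$ we set
\[
\hat C_r=\begin{cases}C_r+3T_{k-1}&\text{if }C_r\le T_k,\\ 3T_k&\text{otherwise.}\end{cases}
\]
For every offset we have $\hat C_r\le3(C_r+D_r)$.

Call an offset \emph{bad} for $r$ if one of its thresholds lies in $(2^{-q}D_r,D_r)$ or in $(C_r/3,C_r)$. These intervals contain at most $q+2$ powers of two, so at most $q+2$ offsets are bad for $r$. For every other offset, $T_{k-1}\le2^{-q}D_r$, and $C_r>T_k$ implies $3T_k\le C_r$. In both cases this gives $\hat C_r\le C_r+3\cdot2^{-q}D_r$.

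Hence the average of $\sum_ra_r\hat C_r^p$ over all offsets is at most
\[
\sum_ra_r\bigl(C_r+3\cdot2^{-q}D_r\bigr)^p+\frac{q+2}{L}\sum_ra_r\bigl(3C_r+3D_r\bigr)^p.
\]
By Minkowski's inequality and Lemma~\ref{lem:ref}, the first sum is at most $(1+60\cdot2^{-q})^p\OPT$ and the second is at most $63^p\OPT$. The claim follows from~\eqref{eq:param}.
\end{proof}

\subsection{The Structure of a Bounded Range}\label{sec:structure}
We now turn a packing of height at most $3/2$ into a container packing without moving any rectangle far up or down. We begin with very short rectangles, whose release heights we ignore for the moment. Define
\[
\kappa=(\beta^{-2}+1)^{\beta^{-3}},\qquad \mu=\beta^2/\kappa,\qquad N_0=\kappa(\beta^{-2}+1)+2.
\]

\begin{lemma}\label{lem:short}
Consider rectangles of height at most $\mu\theta$ whose $y$-intervals lie in an interval of length $\theta$. Suppose that the rectangles met by any horizontal line have total width at most $b$. Then they can be distributed over at most $N_0$ disjoint stack and area containers inside a box of width $b$ and height $(1+5\beta)\theta$.
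\end{lemma}
\begin{proof}
By scaling, assume that $b=\theta=1$. Call a rectangle \emph{wide} if its width exceeds $\beta^2$, and \emph{narrow} otherwise. A line meets fewer than $\beta^{-2}$ wide rectangles, so their total height is at most $\beta^{-2}$.

Pile up the wide rectangles by decreasing width, and cut the pile into at most $\beta^{-3}$ \emph{layers} of height $\beta$. This cuts the rectangles into slices. Let $G_j$ be the set of rectangles whose bottom face has height in $[(j-1)\beta,j\beta)$ in the pile. Its total height is at most $\beta+\mu$. If $G_{j+1}\ne\varnothing$, let $u_j$ be the largest width in $G_{j+1}$. In this case layer $j$ is full and its slices have width at least $u_j$, and we shrink them to width $u_j$. If $G_{j+1}=\varnothing$, we discard the slices of layer~$j$.

Now return the slices to their original $y$-intervals. The \emph{pattern} of a horizontal line records how many slices of each layer it meets. There are at most $\kappa$ patterns. For each pattern, form a band of width $1$ whose height is the measure of the lines with this pattern. For each slice of layer $j$ in the pattern, put a column of width $u_j$ into the band. The columns fit side by side, and we call the rest of the band its \emph{remainder}. The bands have total height $1$, and the columns of layer $j$ have total height $\beta$. Since slices were only shrunk or discarded, the total area of the remainders is at least that of the narrow rectangles.

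Increase the height of each band by $\mu/\beta$, which adds at most $\beta$ in total. Use the columns as stack containers. Fill the columns of layer $j$ one after another with $G_{j+1}$, and close a column once its load is at least its old height plus $\mu$. Its load then exceeds its old height by at most $2\mu\le\mu/\beta$. As $G_{j+1}$ has total height at most $\beta+\mu$, all its rectangles are placed.

Use the remainders of width at least $\beta$ as area containers, and fill them greedily with narrow rectangles. If some narrow rectangles are left, then each of these containers has unused area less than $\mu$. The other remainders had total area at most $\beta$ before the bands were enlarged. So the rectangles that are left have area at most $\beta+\kappa\mu\le2\beta$.

Finally, add two containers of width $1$ and height $2\beta$ on top. One is an area container for the narrow rectangles that are left, and the other is a stack container for $G_1$. The total height is at most $1+5\beta$. All containers have height at least $\mu/\beta$, so the conditions on the single rectangles hold.
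\end{proof}

Next, we align the other rectangles with a grid. For $\theta>0$, a \emph{row} is a region $[0,1]\times[i\theta,(i+1)\theta]$ with $i$ a nonnegative integer. A rectangle is \emph{short} if $h_r\le\mu\theta$, and \emph{long} if $h_r\ge2\theta/\beta$.

\begin{lemma}\label{lem:rows}
Consider a feasible packing of height at most $3/2$ and total weight at most $A$. There is a number $\theta\le\beta$, taken from a finite set that depends only on $\beta$, with the following property. After deleting weight at most $2\beta A$, we can move the rectangles vertically such that
\begin{enumerate}
\item[(i)] every rectangle is short or long;
\item[(ii)] each short rectangle lies in a single row;
\item[(iii)] each long rectangle can be extended vertically to fill consecutive rows, and no overlap arises when this is done for all of them;
\item[(iv)] the rows used by $r$ lie between the heights $y_r$ and $C_r+5\beta$, where $y_r$ and $C_r$ refer to the given packing.
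\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta_j=\beta(\beta\mu/2)^j$ for $0\le j<1/\beta$. The intervals $(\mu\theta_j,2\theta_j/\beta)$ are disjoint. Hence for some $\theta=\theta_j$, the rectangles that are neither short nor long have weight at most $\beta A$. Delete them.

For $d\in\{0,\beta\theta,\dots,(1-\beta)\theta\}$, give $r$ the \emph{slot}
\[
[x_r,x_r+w_r]\times[(1+\beta)y_r+\theta+d,\ (1+\beta)C_r+\theta+d].
\]
The slots have disjoint interiors. The slot of a short rectangle has height at most $\beta\theta$, so it crosses a row boundary for at most one value of $d$. Choose $d$ such that the short rectangles with crossing slots have weight at most $\beta A$, and delete them.

The slot of a long rectangle has height at least $h_r+2\theta$. It therefore spans consecutive rows of total height at least $h_r$, and we use these rows. Every row used by $r$ lies between $y_r$ and $(1+\beta)C_r+3\theta\le C_r+5\beta$.
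\end{proof}

\begin{lemma}\label{lem:structure}
There is a computable integer $N=N(\beta)$ with the following property. Consider a feasible packing of height at most $3/2$ with tops $C_r$ and total weight at most $A$. After deleting weight at most $3\beta A$, the remaining rectangles have a container packing with at most $N$ containers. All $y$-coordinates of the containers are multiples of $\beta/(2N)$, and $t_Q\le C_r+16\beta$ for each rectangle $r$ in a container $Q$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:rows}. At most $K=\lceil2/\theta\rceil$ rows are used. The extended long rectangles divide the rest of each row into maximal rectangles, which we call \emph{rooms}. Each short rectangle lies in a room, and the weight of a room is the weight of its contents. A \emph{piece} is a room or an extended long rectangle. Its \emph{class} consists of its set of rows and of the information whether it is a room. Sort the pieces by decreasing weight.

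For a number $m$ chosen below, we keep the first $m$ pieces in place. The vertical lines through their sides cut the strip into at most $2m+1$ \emph{slabs}. Delete all other pieces that are met by one of these lines. There are at most $2mK$ of them. Each remaining piece that is not kept in place lies within one slab, and we call it \emph{movable}.

Consider one slab. The \emph{pattern} of a vertical line in it is the set of classes of the movable pieces that the line meets. In each row, the line meets no movable piece, a room, the lowest row of a long piece, or another row of a long piece. Hence there are at most $4^K$ patterns. Divide the slab into one sub-slab per pattern, whose width is the measure of the lines with this pattern. For each class in the pattern, the part of the sub-slab in the rows of that class is a \emph{cell}. The cells have disjoint interiors. They also avoid the pieces kept in place, because such a piece spans every slab that it enters.

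For each class, the cells and the movable pieces of the slab have the same total width. Line these pieces up, cut the line into the widths of the cells, and delete the pieces that are cut. This deletes at most one piece per cell, and the others are now placed in cells of their class. Over all slabs, we have deleted at most
\[
\phi(m)=2mK+(2m+1)K4^K
\]
pieces, and none of them is among the first $m$.

Let $m_0=0$ and $m_{i+1}=m_i+\phi(m_i)$. For some $i<1/\beta$, the pieces with ranks $m_i+1,\dots,m_{i+1}$ have total weight at most $\beta A$. Take $m=m_i$. The deleted pieces weigh no more than these, so at most $3\beta A$ has been deleted altogether. Regard each piece that is kept in place as a cell of its own. The number of cells is bounded in terms of $\beta$.

Multiply all $y$-coordinates of the cells by $1+5\beta$. A cell with long pieces becomes a shelf container. The contents of a cell with rooms satisfy the hypothesis of Lemma~\ref{lem:short}, so they can be distributed over at most $N_0$ containers inside the enlarged cell. Let $N$ be the resulting bound on the number of containers, maximized over the possible values of $\theta$. By Lemma~\ref{lem:rows}(iv), the container $Q$ of a rectangle $r$ satisfies $y_Q\ge y_r\ge\rho_r$ and
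\[
t_Q\le(1+5\beta)(C_r+5\beta)\le C_r+15\beta.
\]

Finally, list $0$ and the $y$-coordinates of all containers in increasing order. Enlarge each of the at most $2N$ gaps between consecutive values to a multiple of $\beta/(2N)$. No container shrinks or moves down, and each coordinate increases by at most~$\beta$.
\end{proof}

\subsection{Finding the Containers}\label{sec:lp}
There are only constantly many choices for the $y$-coordinates of the containers. Their widths cannot be rounded, so we leave them to a linear program.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Choose $\beta$ such that $(11p\,2^p+5\cdot3^p)\beta\le\lambda$. Let $N$ be as in Lemma~\ref{lem:structure}, and put $\eta=\beta/N$. Call a rectangle \emph{heavy} if $a_r>\eta A$. There are fewer than $1/\eta$ heavy rectangles.

Go through the rectangles by increasing width. Let $U$ consist of $0$ and of the width of each rectangle at which the running weight first reaches a positive multiple of $\eta A$. Then $|U|\le1/\eta+1$, and $U$ contains the largest width. The rectangles whose widths lie strictly between two consecutive elements of $U$ have weight at most $\eta A$.

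We enumerate all choices of the following data.
\begin{itemize}
\item A \emph{layout}: an ordered list of at most $N$ containers, each given by its kind and by $y_Q$ and $t_Q$. These coordinates are multiples of $\beta/(2N)$ in $[0,\frac32+16\beta]$.
\item A bound $u_Q\in U$ for each stack or area container $Q$.
\item For each heavy rectangle, a container or the decision to reject it.
\end{itemize}
The number of choices depends only on $\beta$. Call $r$ \emph{admissible} for $Q$ if $\rho_r\le y_Q$ and the following holds: $h_r\le H_Q$ if $Q$ is a shelf container, and $w_r\le u_Q$ and $h_r\le\beta H_Q$ otherwise. We discard a choice if it assigns a heavy rectangle to a container for which it is not admissible.

For each remaining choice we solve a linear program with nonnegative variables $x_Q$, $b_Q$, $z_{r0}$, and $z_{rQ}$ for admissible pairs. The $z$-variables of the heavy rectangles are fixed according to the choice. We minimize
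\[
\sum_{r,Q}a_r\bigl((1+3\beta)t_Q\bigr)^pz_{rQ}+3^p\sum_ra_rz_{r0}
\]
subject to
\begin{align*}
z_{r0}+\textstyle\sum_Qz_{rQ}&=1&&\text{for all }r,\\
x_Q+b_Q&\le1&&\text{for all }Q,\\
x_Q+b_Q&\le x_{Q'}&&\text{if $Q$ precedes $Q'$ and}\\
&&&\text{$(y_Q,t_Q)\cap(y_{Q'},t_{Q'})\neq\varnothing$},\\
\textstyle\sum_rw_rz_{rQ}&\le b_Q&&\text{for shelf containers},\\
u_Q\le b_Q,\quad\textstyle\sum_rh_rz_{rQ}&\le H_Q&&\text{for stack containers},\\
u_Q\le\beta b_Q,\quad\textstyle\sum_rw_rh_rz_{rQ}&\le H_Qb_Q&&\text{for area containers}.
\end{align*}
These constraints are linear because $H_Q$ is fixed by the layout.

We first show that one of the programs has a good solution. Apply Lemma~\ref{lem:structure} to a partial packing of height at most $3/2$ and value $v$, and reject the deleted rectangles. Discard empty containers and order the others by their left sides. For each stack or area container, let $u_Q$ be the largest element of $U$ that does not exceed the largest width in $Q$. Reject the rectangles of $Q$ that are wider than $u_Q$. This rejects additional weight at most $N\eta A=\beta A$, and it gives an integral solution for one of the choices. Every rectangle $r$ that is still in a container $Q$ satisfies
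\[
(1+3\beta)t_Q\le C_r+22\beta\le2.
\]
As the derivative of $t^p$ on $[0,2]$ is at most $p2^{p-1}$, the objective value of this solution is at most $v+(11p\,2^p+4\cdot3^p)\beta A$.

Now take an optimal solution of the best program. Fix its values $x_Q$ and $b_Q$, and compute an optimal vertex of the remaining program in the $z$-variables of the $n'$ rectangles that are not heavy. This program has $n'$ equations and at most $N$ capacity constraints. Hence the vertex has at most $n'+N$ positive variables, and at most $N$ rectangles are assigned fractionally. Rejecting them increases the objective by at most $3^pN\eta A=3^p\beta A$.

What remains is a container packing. Lemma~\ref{lem:realize} turns it into a partial packing of height at most $(1+3\beta)(\frac32+16\beta)\le2$. Its value is at most
\[
v+(11p\,2^p+5\cdot3^p)\beta A\le v+\lambda A.\qedhere
\]
\end{proof}

\subsection{The Proof of the \texorpdfstring{$(1+\epsilon)$}{(1+epsilon)}-Approximation Ratio}\label{sec:proof}
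It remains to add up the errors of the parts.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the offset from Lemma~\ref{lem:split}. By Theorem~\ref{thm:bounded}, the packing that Algorithm~\ref{alg} computes for this offset has cost at most
\[
\sum_kT_k^p\bigl(v_k+\lambda\,a(\R_k)\bigr).
\]
Every $r\in\R_k$ satisfies $T_k<2^LD_r$. Together with Lemma~\ref{lem:ref} and~\eqref{eq:param}, this gives
\[
\lambda\sum_kT_k^p\,a(\R_k)\le\lambda\,2^{Lp}\sum_ra_rD_r^p\le\frac\epsilon3\OPT.
\]
So the cost is at most $(1+\epsilon)\OPT$. The algorithm calls the subroutine at most $Ln$ times, and $\lambda$ depends only on $\epsilon$ and $p$. This proves the bound on the running time.
\end{proof}

\subsection{Final Remarks on the Scheme}\label{sec:remarks}
The next three parts prove Theorem~\ref{thm:ext}. The modifications are independent of each other and can be combined. We close with lower bounds.

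\subsubsection{Rotations and Moldable Jobs}
Suppose that each job has a list of shapes. In round $k$ of the reference packing, each job uses a shape of minimum area among those with $\rho_r+h_r\le2^k$. The proof of Lemma~\ref{lem:ref} is unchanged. A rejected job keeps its reference shape. Lemmas~\ref{lem:split} and~\ref{lem:structure} apply to the shapes that the given packing uses.

The linear program gets one variable for each admissible triple of a job, a shape and a container, and we also enumerate the shapes of the heavy jobs. It still has one equation per job, so at most $N$ jobs are fractional.

If each list has at most $c$ shapes, we give every shape the weight of its job and compute $U$ from all shapes. Then $|U|\le c/\eta+1$, and the number of choices depends only on $\beta$ and $c$. For arbitrary lists, we let $U$ contain $0$ and all widths. The number of choices is then polynomial for fixed $\beta$.

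\subsubsection{Non-Contiguous Allocations}
Here a solution specifies only the values $y_r$. The rectangles met by any horizontal line must have total width at most $1$, and we ask the same of the containers. Lemmas~\ref{lem:realize}, \ref{lem:ref}, \ref{lem:split} and~\ref{lem:rows} hold with the same proofs, reading ``no overlap'' as this condition.

Lemma~\ref{lem:structure} becomes simpler. Put all long rectangles that use the same set of rows into one shelf container. In each row, apply Lemma~\ref{lem:short} to the short rectangles, with $b$ equal to the width that the long rectangles leave free. Then stretch and round the $y$-coordinates as before. In the linear program, drop the variables $x_Q$. Instead, require for each interval between consecutive $y$-coordinates that the containers covering it satisfy $\sum b_Q\le1$.

\subsubsection{Several Strips}
We may assume that $S\le n$. In the reference packing, let $X_k$ be the shortest prefix of $E_k$ with area at least $S2^k$. By~\eqref{eq:bl}, \BL\ packs it in a single strip with height at most $5S\cdot2^k$. Divide this packing into $S$ parts according to the heights of the bottom faces, so that each part has height at most $6\cdot2^k$. Lemma~\ref{lem:ref} then holds with $24$ in place of $20$. After adjusting~\eqref{eq:param}, only Theorem~\ref{thm:bounded} needs a new argument.

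If $S$ is bounded in terms of $\beta$, we apply Lemma~\ref{lem:structure} to each strip and enumerate one layout per strip, with $\eta=\beta/(NS)$. So let $S$ be sufficiently large in terms of $\beta$. In the following, ``constant'' means bounded in terms of $\beta$.

Apply Lemma~\ref{lem:structure} to each strip, with $A$ replaced by the weight of that strip. Reject the contents of the $\lceil\beta S\rceil$ lightest strips, which weigh at most $2\beta A$, and call these strips \emph{spare}. Put $\gamma=\beta/(4N)$. Split the shelf containers so that each rectangle wider than $\gamma$ in them gets a \emph{single} container of its own. This is a fourth kind of container. It holds one rectangle with $w_r\le b_Q$, $h_r\le H_Q$ and $\rho_r\le y_Q$. Each strip now has at most $N'=N(1+1/\gamma)$ containers, of which at most $N$ are shelf containers. The number $\Lambda$ of possible layouts is constant.

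We next reduce the number of different container widths. Fix a layout and one of its containers. Sort the copies of this container in all strips with this layout by decreasing width, and form groups of size $\lfloor\beta S/(8\Lambda N')\rfloor$. Move the contents of each copy in the first group to a spare strip of its own, into a container of width $1$ with the same kind and $y$-coordinates. Move the contents of each later group into the containers of the preceding group. Then shrink each container to the smallest width in its group.

Doing this for all containers of all layouts uses at most $\beta S/8$ spare strips. Afterwards, the strips in use belong to a constant number of \emph{types}, where a type is a layout together with the container widths. Let $M$ be a constant bound on this number. By adding spare strips with empty containers, round the number $n_\tau$ of strips of each type $\tau$ up to a multiple of $\lfloor\beta S/(8M)\rfloor$. At least $\beta S/2$ strips are still spare.

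The algorithm enumerates the layouts of the types and the numbers $n_\tau$, subject to $\sum_\tau n_\tau\le(1-\beta/2)S$. This is a constant number of choices. It then proceeds as in Section~\ref{sec:lp}, with one container for each container of each type and with $\eta=\beta/(MN')$. The capacity of a container of type $\tau$ is multiplied by $n_\tau$. Only rectangles of width at most $\gamma$ are admissible for shelf containers. A single container has a bound $u_Q\in U$ with $u_Q\le b_Q$. It admits the rectangles with $w_r\le u_Q$, $h_r\le H_Q$ and $\rho_r\le y_Q$, subject to $\sum_rz_{rQ}\le n_\tau$. As before, we obtain an integral assignment whose objective value is at most $v+O_p(\beta)A$.

Finally, distribute the rectangles of each container over its $n_\tau$ copies, filling a copy until its capacity is reached or exceeded. No single container overflows. A stack or area container overflows by at most one rectangle, which Lemma~\ref{lem:realize} permits. From each overfull shelf container, remove the last rectangle. These are at most $NS$ rectangles of width at most $\gamma$. Keeping their $y$-coordinates, we place them side by side in at most $\lceil\gamma NS\rceil\le\beta S/2$ spare strips. This proves Theorem~\ref{thm:bounded} for $S$ strips and completes the proof of Theorem~\ref{thm:ext}.

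\subsubsection{Lower Bounds}
If all widths equal $1/m$, then \MS\ with $p=1$ is the problem of minimizing the total weighted completion time on $m$ identical machines. That problem is strongly NP-hard~\cite{GJ}. Hence, unless P${}={}$NP, the running time in Theorem~\ref{thm:main} cannot be polynomial in $1/\epsilon$.

The dependence on $p$ cannot be removed either. With unit weights, the $\ell_p$-norm of the tops is within a factor $n^{1/p}$ of the height of the packing. For every fixed $\epsilon>0$ and $p$ of order $\epsilon^{-1}\log n$, it is therefore NP-hard to approximate this norm within $3/2-\epsilon$.

\section{Conclusion}
We have shown that \MS\ can be approximated arbitrarily well, with a running time whose exponent does not depend on $\epsilon$. The barrier of $3/2$ for \SP\ thus disappears for every fixed $\ell_p$-norm. The proof has two parts. A constant-factor packing splits the instance into bounded ranges, and within a range the packing is described by constantly many containers whose widths a linear program can find.

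The function $f$ grows far too quickly for practical use, and it would be interesting to know how small it can be made. It also remains open how close the \BL\ algorithm alone can come to the optimum under the best ordering, for the height as well as for the weighted sum of the tops.

\end{document}
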